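\documentclass[a4paper,twoside]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\uh}{\upharpoonright}
\newcommand{\RCA}{\operatorname{RCA}_0}
\newcommand{\ACA}{\operatorname{ACA}_0}
\newcommand{\ART}{\operatorname{ART}}
\newcommand{\FS}{\operatorname{FS}}
\newcommand{\TS}{\operatorname{TS}}
\newcommand{\RRT}{\operatorname{RRT}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\bB}{\mathbb{B}}

\begin{document}

\title{The Thin Set Theorem does not imply the Free Set Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that Friedman's Thin Set Theorem is strictly weaker than his Free Set Theorem over $\RCA$. In fact, the Thin Set Theorem for all exponents together does not imply the Free Set Theorem for pairs, nor the Rainbow Ramsey Theorem for quadruples. The same holds for the stronger Achromatic Ramsey Theorem, in the form saying that each exponent has a bound to which the number of colors of any finite coloring can be reduced. The separating model is nonstandard. Its construction rests on a new partition theorem for functions which are revealed in nested stages.
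\end{abstract}

\maketitle

\section{Introduction}

Harvey Friedman introduced two weakenings of Ramsey's Theorem for colorings $f:[\omega]^r\to\omega$. A set $H$ is \emph{thin} for $f$ if $f([H]^r)\neq\omega$, and \emph{free} for $f$ if $f(\sigma)\notin H-\sigma$ whenever $\sigma\in[H]^r$. The Thin Set Theorem $\TS^r$ and the Free Set Theorem $\FS^r$ provide an infinite thin set and an infinite free set, respectively, for every such $f$. We write $\TS$ for $\forall r\,\TS^r$ and $\FS$ for $\forall r\,\FS^r$.

Cholak, Giusto, Hirst and Jockusch \cite{CGHJ} proved that $\FS^r$ implies $\TS^r$ over $\RCA$, and asked about the converse. The question is recorded for pairs as Question 5.1 of \cite{Patey:weak}. One may also hope for a converse at the price of a larger exponent, which would make $\TS$ and $\FS$ equivalent.

Wang \cite{Wang} placed these theorems next to two other families. The Achromatic Ramsey Theorem $\ART^r_{<\infty,\ell}$ says that any finite coloring of $[\omega]^r$ takes at most $\ell$ values on the $r$-subsets of some infinite set. We put
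\[
 \ART:\qquad \forall r\,\exists\ell\ \ART^r_{<\infty,\ell}.
\]
The Rainbow Ramsey Theorem $\RRT^r_2$ says that a coloring of $[\omega]^r$ which uses each color at most twice is injective on the $r$-subsets of some infinite set. Wang proved that none of the four families implies $\ACA$. His argument for $\FS$ goes through $\ART$, and he suggested that a metamathematical relation might lie behind this. He asked for a comparison of the families in \cite[Question 5.5]{Wang}.

Later work brought the families closer together. Wang had derived $\RRT^r_2$ from $\FS^r$, and Patey \cite{Patey:rainbow} derived $\FS^r$ from $\RRT^{2r+1}_2$. So these two families are equivalent once all exponents are allowed. Patey also showed there that $\TS^2$ implies $\RRT^2_2$. Cholak and Patey \cite{CP} found the exact bounds $\ell$ for cone avoidance. The separations closest to ours are due to Patey \cite{Patey:weak}, who showed that $\FS^2$ implies no thin set theorem for pairs with a fixed finite number of colors, and to Liu and Patey \cite{LP}, who separated the thin set and free set theorems together from the Erd\H{o}s--Moser theorem. These results do not distinguish $\TS$ from $\FS$.

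We show that no exponent is large enough.

\begin{theorem}\label{thm:main}
$\RCA+\ART\nvdash\FS^2$ and $\RCA+\ART\nvdash\RRT^4_2$. In particular, $\RCA+\TS\nvdash\FS^2$.
\end{theorem}

Thus $\TS$ is strictly weaker than $\FS$, and $\TS^r$ is strictly weaker than $\FS^r$ for every $r\geq2$.

Separations in this area usually fix a hard instance and add generic solutions to the other problem. Here the instance of $\FS^2$ is the generic object. To defeat a candidate free set, we wait until it has produced suitable elements $z<x$, and then make $f(x,y)=z$ for all later $y$. The candidate may itself wait for actions of this kind, so the waiting periods have to be nested. We record them by brackets. The main work is a partition theorem: given a coloring which can see all our actions, we can restrict our future behavior so that few colors occur, without losing the ability to defeat any infinite set. The number of colors depends only on the exponent and on the permitted depth of nesting.

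Defeating a candidate may cost one level of depth. We therefore start from a nonstandard depth, and obtain a model which is not an $\omega$-model. Nonstandard models were used to separate Ramseyan theorems by Chong, Slaman and Yang \cite{CSY}. Spending a nonstandard rank over $\omega$ many steps is familiar from indicator arguments, as in Patey and Yokoyama \cite{PY}. On the combinatorial side, we remove the last element of a tuple as in the classical proof of Ramsey's Theorem, and use somewhere dense sets in the tradition of Halpern and L\"auchli \cite{HL}.

The paper is arranged as follows.
\begin{itemize}
\item In \S\ref{s:prel}, we define positions and the maps between spaces of positions.
\item In \S\ref{s:ART}, we prove the partition theorem.
\item In \S\ref{s:FS}, we build the model and prove Theorem \ref{thm:main}.
\item In \S\ref{s:Q}, we discuss the limits of the method.
\end{itemize}

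\section{Preliminaries}\label{s:prel}

For reverse mathematics we refer to \cite{Simpson}. This section and the next are ordinary mathematics; no effectiveness is claimed or needed in them.

\subsection{Words}

An \emph{arena} is a pair $\bA=(D,F)$, where $D<\omega$ is its \emph{depth} and $F$ is a function from positive integers to positive integers. Positive integers are called \emph{times}. The \emph{sites} of time $k$ are the pairs $(k,a)$ with $a<F(k)$, and $(k,0)$ is the \emph{main site} of time $k$.

A \emph{word} of $\bA$ is a finite sequence of the symbols $[$, $]$ and $\bullet$, in every initial segment of which the number of left brackets minus the number of right brackets lies between $0$ and $D$. Its $k$-th symbol stands at time $k$. A sequence of symbols is \emph{balanced} if all its brackets are matched within it.

Each left bracket opens a \emph{block}, which is \emph{closed} if the matching right bracket is present and \emph{open} otherwise. A time is \emph{inside} a block if it comes after its left bracket, and before its right bracket if there is one. A block \emph{contains} the times inside it and the times of its brackets. Outermost blocks have depth $1$, blocks immediately inside them have depth $2$, and so on.

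\subsection{Positions}

An \emph{assignment} for a block $I$ either declares $I$ \emph{idle}, or is a pair $(w,\varphi)$ such that
\begin{itemize}
\item $w$, the \emph{pivot} of $I$, is the time of a $\bullet$ whose innermost block is $I$;
\item $\varphi$ is a partial function from the sites of times inside $I$ after $w$ to the sites of times inside $I$ before $w$;
\item for each $k$, the domain of $\varphi$ has at most $k$ sites of time $k$.
\end{itemize}
We call the last clause the \emph{budget}. The assignment \emph{sends} a site $x$ to a site $z$ if either $\varphi(x)=z$, or $x=z$ has time less than $w$. It sends a tuple to a tuple if it does so in each component. If $\varphi(u,0)=(v,0)$, then $v$ is the \emph{label} of $u$ in $I$. If there is no such $v$, the label is ``none''.

A \emph{position} is a word with an assignment for each of its blocks. For a position $P$, its initial segment $P\uh k$ is obtained by restricting everything to times at most $k$; a block whose pivot is later than $k$ becomes idle. The \emph{history} of $P$ is obtained by forgetting the assignments of its open blocks. So a history reveals the assignment of a block, including its pivot, only when the block closes. The history of $P$ determines that of each $P\uh k$, so initial segments of histories make sense. There are finitely many positions of each length.

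The \emph{signature} of a time $u$ in a position consists of its symbol, the information whether $u$ is a pivot, and the labels of $u$ in the blocks it is inside, listed by depth.

A \emph{run} is an infinite history $\alpha$, that is, a coherent sequence of histories $\alpha\uh k$, with a block $I$ which is the innermost block of infinitely many $\bullet$'s. Then $I$ never closes, while every block opened inside $I$ does. An \emph{attempt} on the run is a position whose history is an initial segment of $\alpha$, and in which $I$ is the innermost open block and is not idle. When speaking of the pivot of an attempt, or of what it sends, we refer to the assignment of $I$.

\subsection{Morphisms}

\begin{definition}
A \emph{morphism} $\Theta:\bB\to\bA$ maps positions of $\bB$ to positions of $\bA$, subject to the following conditions.
\begin{itemize}
\item[(M1)] If $Q$ has length $u>0$ and last symbol $s$, then $\Theta(Q)$ extends $\Theta(Q\uh(u-1))$, and the added symbols come with a decomposition $\xi s\eta$ in which $\xi$ and $\eta$ are balanced. We call $\xi s\eta$ the \emph{segment} of $u$, write $\theta(u)$ for the time of the displayed $s$, and let $\theta(0)=0$. Thus each block $I$ of $Q$ has a corresponding block $\theta I$ of $\Theta(Q)$. Blocks open in $\Theta(\emptyset)$ are idle in every $\Theta(Q)$.
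\item[(M2)] The history of $\Theta(Q)$ and the function $\theta$ depend only on the history of $Q$.
\item[(M3)] If $I$ is idle, so is $\theta I$. If $I$ has pivot $w$, then $\theta I$ has pivot $\theta(w)$. If $u$ has label $v$ in $I$, then $\theta(u)$ has label $\theta(v)$ in $\theta I$, where $\theta(\text{none})=\text{none}$.
\item[(M4)] Let $\alpha$ be a run of $\bB$, and $(b_i:i<\omega)$ a sequence of tuples of sites of $\bA$, all of one length. Then there are an infinite $J\subseteq\omega$ and tuples $(b'_i:i\in J)$ of sites of $\bB$, all of one length, with this property. For each $i\in J$, for all sufficiently large $w$, for all sufficiently large $j\in J$: if an attempt $Q$ on $\alpha$ with pivot $w$ sends $b'_j$ to $b'_i$, then $\Theta(Q)$ sends $b_j$ to $b_i$.
\end{itemize}
A morphism is \emph{proper} if $\Theta(\emptyset)$ is balanced and the two arenas have the same depth.
\end{definition}

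By (M1--3), a morphism acts on histories, takes runs to runs, and takes attempts on $\alpha$ to attempts on $\Theta(\alpha)$. This explains the last clause of (M4). Note that (M4) persists when $J$ is replaced by an infinite subset.

Morphisms compose. This is immediate for (M1--3). For (M4), apply it first to the outer morphism, and then to the inner morphism and the resulting sequence $(b'_i:i\in J)$. Large pivots go to large pivots, since $\theta(w)\geq w$.

Let $h$ be a history of $(D,F)$ with $d$ open blocks, and let $F'(k)=F(|h|+k)$. The \emph{shift} by $h$ maps a position $Q$ of $(D-d,F')$ to the concatenation of $h$ and $Q$, with the open blocks of $h$ idle. It is a morphism. For (M4), choose $J$ so that each component of $b_i$ is either constant, or has times greater than $|h|$ and tending to infinity. Let $b'_i$ consist of the components of the second kind, moved back by $|h|$.

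The purpose of (M4) is the next lemma. In it, $(D,1)$ is the arena with one site at each time.

\begin{lemma}\label{lem:edge}
Let $\Theta:\bB\to(D,1)$ be a morphism, $\alpha$ a run of $\bB$ with block $I$, and $B$ an infinite set of times. There are $z<x$ in $B$ such that every $\alpha\uh k$ extends to a history $h$ whose last symbol closes $I$, and for which the function assigned to $\theta I$ in $\Theta(h)$ maps $(x,0)$ to $(z,0)$.
\end{lemma}

\begin{proof}
Let $b_i$ be the main site of the $i$-th element of $B$, and apply (M4). Shrink $J$ so that the pattern of equalities among the components of $b'_i$ does not depend on $i$, and each component is either constant, or has times inside $I$ tending to infinity. Fix $i\in J$, then a large possible pivot $w$ of $I$, and then a large $j\in J$. Map each nonconstant component of $b'_j$ to the corresponding component of $b'_i$. This is a function, and it respects the budget because $j$ is large. It defines arbitrarily long attempts $Q$ with pivot $w$ which send $b'_j$ to $b'_i$. Then $\Theta(Q)$ sends $b_j$ to $b_i\neq b_j$. Append a right bracket to $Q$ and take the history.
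\end{proof}

\section{The Achromatic Ramsey Theorem for positions}\label{s:ART}

A \emph{local coloring of $r$-sets} on $\bA$ is a function $\chi(P,\sigma)$ with finite range, defined when $P$ is a position of $\bA$ and $\sigma$ is a set of $r$ times with $\max\sigma=|P|$. We let $\max\emptyset=0$. Its pullback along a proper morphism $\Theta:\bB\to\bA$ is
\[
 \chi^\Theta(Q,\sigma)=\chi\bigl(\Theta(Q)\uh\theta(|Q|),\ \theta(\sigma)\bigr).
\]
Pullbacks respect composition.

\begin{theorem}\label{thm:partition}
For all $r>0$ and $D$ there exists $\ell$ with the following property. If $\chi$ is a local coloring of $r$-sets on an arena $\bA$ of depth at most $D$, then there is a proper morphism $\Theta:\bB\to\bA$ such that $\chi^\Theta$ takes at most $\ell$ values.
\end{theorem}

The proof has three steps.
\begin{enumerate}
\item[(A1)] We enlarge each $r$-set to a set of bounded size which contains all the brackets, pivots and labels relevant to it.
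\item[(A2)] We make the color of such a set depend on its last element only through the signature of that element.
\item[(A3)] We repeat (A2) until only signatures remain.
\end{enumerate}

For $0\leq j<u\leq|P|$, say that $u$ \emph{follows} $j$ in $P$ if the symbols strictly between $j$ and $u$ are balanced, and no block open in $P\uh j$ has its pivot strictly between $j$ and $u$. Step (A2) is the following lemma.

\begin{lemma}\label{lem:elim}
Fix a symbol $s$. Let $g(P,j)$ be defined for all positions $P$ of $\bA$ and $j<|P|$, and take finitely many values for each $j$. There is a proper morphism $\Theta:\bB\to\bA$ such that, whenever $Q$ has length $u$ and last symbol $s$, and $u$ follows $j$ in $Q$, the value
\[
 g\bigl(\Theta(Q)\uh\theta(u),\ \theta(j)\bigr)
\]
is determined by $Q\uh j$ and the signature of $u$.
\end{lemma}

We first derive the theorem from this lemma.

\subsection{Tight sets}

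Let $\sigma=\{u_1<\dots<u_m\}$ with $\max\sigma=|P|$, and let $u_0=0$. Call $\sigma$ \emph{tight} in $P$ if, for $0<i\leq m$, the time $u_i$ follows $u_{i-1}$ and each label of $u_i$ is none or in $\sigma$. The \emph{type} of $\sigma$ is the list of the signatures of its elements, with each label $u_i$ replaced by $i$. The number of types is bounded in terms of $m$ and $D$. By (M1) and (M3), proper morphisms preserve tightness and types.

\begin{lemma}\label{lem:tight}
If the depth is at most $D$, then every $r$-set $\tau$ with $\max\tau=|P|$ is contained in a tight set of size at most $M=r\bigl((3D+1)(D+1)\bigr)^{2^D}$.
\end{lemma}

\begin{proof}
Let $N(u)$ consist of $u$ and the brackets and pivots of the blocks containing $u$. Then $|N(u)|\leq 3D+1$, and $N(v)\subseteq N(u)$ for $v\in N(u)$. Let $\sigma$ be the closure of $\tau$ under $N$ and under taking labels.

Define $\varepsilon(u)\in2^D$ by letting its $i$-th bit be $1$ exactly when $u$ is inside a block of depth $i$ whose pivot precedes $u$. If $v$ is a bracket or pivot of a block of depth $i$ containing $u$, then $\varepsilon(v)$ agrees with $\varepsilon(u)$ before the $i$-th bit and is $0$ from there on. If $v$ is the label of $u$ in a block of depth $i$, then the two agree before the $i$-th bit, which drops from $1$ to $0$. So $N$ never increases $\varepsilon$ lexicographically, and labels strictly decrease it. Each element of $\sigma$ is therefore reached with fewer than $2^D$ uses of labels, and $|\sigma|\leq M$.

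Let $j<u$ be consecutive in $\sigma\cup\{0\}$. A bracket strictly between them, whose partner is not, belongs to a block containing $j$ or $u$. It would thus be in $\sigma$, which is impossible. So the symbols in between are balanced. Every block open in $P\uh j$ then contains $u$, and its pivot, if any, is in $\sigma$. Hence $u$ follows $j$.
\end{proof}

\begin{lemma}\label{lem:types}
For each local coloring $\chi$ of $m$-sets there is a proper morphism $\Theta$ such that, for tight $\sigma$, the color $\chi^\Theta(Q,\sigma)$ depends only on the type of $\sigma$.
\end{lemma}

\begin{proof}
We use induction on $m$, the case $m=0$ being trivial. The conclusion persists under further pullbacks, so it is enough to treat the types with a given last symbol $s$.

Let $g(P,j)$ list the colors $\chi(P,\rho\cup\{|P|\})$ for all $(m-1)$-sets $\rho\subseteq\{1,\dots,j\}$, and take $\Theta_1$ from Lemma \ref{lem:elim}. Suppose that $\sigma=\rho\cup\{u\}$ is tight in $Q$, where $u=|Q|$ has symbol $s$ and $j=\max\rho<u$. Then $\chi^{\Theta_1}(Q,\sigma)$ is determined by $Q\uh j$, $\rho$ and the type of $\sigma$. Let $\chi_1(Q\uh j,\rho)$ be the resulting partial function from types to colors, empty if no such $Q$ and $\sigma$ exist. This defines a local coloring of $(m-1)$-sets. Take $\Theta_2$ for $\chi_1$ by the induction hypothesis. As $\Theta_2$ preserves tightness and types, $\Theta_1\circ\Theta_2$ is as required.
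\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:partition}]
For $r\leq m\leq M$, let $\chi_m(P,\sigma)$ list, in lexicographic order of $\tau$, the colors $\chi(P,\tau)$ of the $r$-subsets $\tau$ of $\sigma$ containing $\max\sigma$. Apply Lemma \ref{lem:types} successively to these finitely many colorings, and let $\Theta$ be the composite. By Lemma \ref{lem:tight}, each $\chi^\Theta(Q,\tau)$ is determined by the type of a tight $\sigma\supseteq\tau$ of size at most $M$ and the place of $\tau$ within $\sigma$. The number of possibilities is bounded in terms of $r$ and $D$.
\end{proof}

It remains to prove Lemma \ref{lem:elim}. Fix $\bA$, $s$ and $g$.

\subsection{Large sets of outcomes}

Fix the opening times of $d$ nested blocks $L_1,\dots,L_d$, listed from the innermost, such that $s$ may be appended to a word with $d$ open blocks. For each $L_i$, fix either a pivot or the status idle.

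A \emph{$0$-outcome} is a history $y$ of $\bA$ whose open blocks are exactly these, and in which the chosen pivots are possible pivots. A \emph{filling} of $L_i$ over $y$ is a function which, with the chosen pivot, forms an assignment for $L_i$ in the word of $y$ followed by $s$. An idle block has only the empty filling. We regard fillings as total functions on sites, with value $*$ where undefined. The set of possible values is finite and fixed by the pivot.

An \emph{$i$-outcome} is a pair $(y,\varphi)$, where $y$ is an $(i-1)$-outcome and $\varphi$ is a filling of $L_i$ over the underlying $0$-outcome. We write $|y|$ for the length of that $0$-outcome. A $d$-outcome is identified with a position ending in $s$.

We define \emph{large} sets of $i$-outcomes by recursion on $i$. A set is \emph{small} if it is not large, and \emph{almost all} means all outside a small set.

A set $A$ of $0$-outcomes is \emph{normal with stem} $p$ if its members extend the $0$-outcome $p$, and every $0$-outcome extending $p$ has an extension in $A$. A set of $0$-outcomes is large if it contains a normal set. So the small sets are the nowhere dense ones. They form an ideal, include all sets of outcomes of bounded length, and can be removed from a normal set without destroying normality.

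Let $i>0$, and let $B$ be a large set of $(i-1)$-outcomes. A \emph{pattern} on $B$ assigns to each $y\in B$ a finite partial function $R(y)$ on sites, whose size is bounded independently of $y$. A set $A$ of $i$-outcomes is \emph{dense in} $(B,R)$ if
\begin{itemize}
\item each $(y,\varphi)\in A$ has $y\in B$ and $\varphi\supseteq R(y)$;
\item for every $K$, almost all $y\in B$ have this property: some filling extends $R(y)$, and each such filling agrees on any given $K$ sites with some $\varphi$ for which $(y,\varphi)\in A$.
\end{itemize}
A set of $i$-outcomes is large if it contains a set which is dense in some $(B,R)$.

\begin{lemma}\label{lem:ideal}
Let $A$ be dense in $(B,R)$.
\begin{enumerate}
\item Let $B'\subseteq B$ be large, and let $R'$ be a pattern on $B'$ such that, for almost all $y$, $R'(y)$ extends $R(y)$ and is extended by a filling. Then $\{(y,\varphi)\in A:y\in B',\ \varphi\supseteq R'(y)\}$ is dense in $(B',R')$.
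\item If $S$ is small, then $A-S$ is dense in $(B,R)$.
\end{enumerate}
The small sets of $i$-outcomes form an ideal, and the $i$-outcomes lying over a small set form a small set.
\end{lemma}

\begin{proof}
We use induction on $i$. For (1), increase $K$ by a bound on the size of $R'$.

If (2) fails, then there are $K$ and a large $B'\subseteq B$ as follows. For each $y\in B'$, some filling extending $R(y)$ has a restriction $q(y)$ to $K$ sites which no member of $A-S$ over $y$ extends. Apply (1) with $R'=R\cup q$. The resulting dense set is contained in $S$, a contradiction.

By (2), a dense set is not the union of two small sets. Finally, a dense set has members over almost all elements of a large set. So it is nonempty and does not lie over a small set.
\end{proof}

A \emph{term} on $B$ is a partial function $t$ on $B$ such that $t(y)$, when defined, is a site of a time at most $|y|+1$ inside $L_i$, and such that $\{y:t(y)=x\}$ is small for each site $x$. Thus, for every $k$, the set of $y$ for which $t(y)$ has time at most $k$ is small.

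A \emph{stem} for $L_i$ is the restriction of a filling to the sites of times up to some $k$, its \emph{length}. A set $A$ is \emph{normal over $B$ with stem $\psi$, supported by} the terms $t_1,\dots,t_e$, if it is dense in some $(B,R)$ where, for almost all $y$, $R(y)$ is the union of $\psi$ and a function on a subset of $\{t_1(y),\dots,t_e(y)\}$.

\begin{lemma}\label{lem:normal}
Let $A$ be normal over $B$ with stem $\psi$.
\begin{enumerate}
\item Restricting $A$ to a large subset of $B$, or to the fillings extending a given stem $\psi'\supseteq\psi$, gives a normal set with the same supporting terms.
\item Let $t$ be a term whose values differ from those of the supporting terms at every $y$, and let $z$ be a possible value of fillings. The members $(y,\varphi)$ of $A$ such that $\varphi(t(y))=z$ if $t(y)$ is defined form a normal set, with $t$ added to the support.
\item Every large $A'\subseteq A$ contains a set which is normal over a large subset of $B$, with a stem extending $\psi$.
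\end{enumerate}
\end{lemma}

\begin{proof}
For almost all $y$, the values of finitely many terms lie beyond the stem, at times exceeding the number of terms. So conditions on them conflict neither with the stem nor with the budget. Now (1) and (2) follow from Lemma \ref{lem:ideal}(1).

For (3), we may assume that $A'$ is dense in $(B',R')$ with $B'\subseteq B$, that $R'(y)\supseteq\psi$, and that the other sites mentioned by $R'(y)$ are inside $L_i$. Suppose that some site, not yet treated, lies in the domain of $R'(y)$ for a large set of $y$. Treat it by shrinking $B'$ to a large set on which it always lies in the domain and has one fixed value. As $R'$ has bounded size, this happens only finitely often. The untreated sites of $R'(y)$ are then enumerated by finitely many terms. Extend the values at the treated sites to a stem by using $*$ elsewhere, and apply Lemma \ref{lem:ideal}(1).
\end{proof}

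\subsection{The construction of $\Theta$}

We define $\bB$, of the same depth as $\bA$, together with $\Theta$, by recursion on the length of a history $h$ of $\bB$. Let $I_1,\dots,I_d$ be the open blocks of $h$, from the innermost. An \emph{$i$-record} for $h$ is a choice of assignments for $I_1,\dots,I_i$. So the $d$-records are the positions with history $h$. We maintain a strengthening of (M2).
\begin{itemize}
\item[(C)] If $Q$ has history $h$, then the history of $\Theta(Q)$ and the function $\theta$ depend only on $h$. The assignment of $\theta I_i$ depends only on $h$ and the $i$-record of $Q$.
\end{itemize}

Besides the main site, the sites of $\bB$ at time $u$ will include a \emph{copy} $\hat x$ of each site $x$ of $\bA$ in the segment of $u$, and finitely many further sites called \emph{addresses}. These meanings depend on the history up to $u$. There are finitely many such histories, and we add unused sites to make the number of sites the same for all of them. This is not circular, since a history of length $u$ mentions no site of time $u$.

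Some sites in the segment of $u$ will \emph{receive} addresses for a block $I$, distinct sites receiving distinct addresses. Suppose that $u$ is inside $I$ and after its pivot, and let $\varphi$ and $\bar\varphi$ be the functions assigned to $I$ and $\theta I$. We obey three rules for each site $x$ in the segment of $u$.
\begin{itemize}
\item[(R0)] If $x=(\theta(u),0)$, then $\bar\varphi(x)=(\theta(v),0)$ when $u$ has label $v$ in $I$, and $\bar\varphi(x)=*$ when the label is none.
\item[(R1)] Suppose that $x$ receives the address $a$ for $I$, that $u$ has label $v$ in $I$, and that the assignment of $I$ sends $a$ to $a'$. If a site $z$ in the segment of $v$ received $a'$ for $I$, then $\bar\varphi(x)=z$.
\item[(R2)] If $x\neq(\theta(u),0)$ receives no address for $I$, and $\varphi(\hat x)=\hat z$, then $\bar\varphi(x)=z$.
\end{itemize}
All the values demanded are inside $\theta I$ and before its pivot.

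The addresses received for $I$ will depend only on the history and on the assignments of blocks opened inside $I$. They will not depend on the assignment of $I$ itself. Any block inside $I$ which contains $v$ closes before the pivot of $I$. So the site $z$ in (R1) is determined by $I$, $v$, $a'$ and the history.

\subsubsection*{Plans}

If $s$ may be appended to $h$, we also keep a \emph{plan} for $h$. It is a finite tree whose nodes at level $i$ are the $i$-records. A node at level $i>0$ has a finite set of \emph{options}, which anticipate the label in $I_i$ of a future occurrence of $s$. One option is none. If $I_i$ has a pivot and is not closed by $s$, the other options are the times inside $I_i$ before that pivot.

A node at level $i$ carries a set $A_\lambda$ of $i$-outcomes for each sequence $\lambda=(\lambda_1,\dots,\lambda_i)$ of options along its branch. Outcomes refer to the blocks $\theta I_1,\dots,\theta I_d$, with the pivots dictated by (M3). If $i<d$, the node also carries a finite \emph{list} of terms on each $A_\lambda$, with pairwise distinct values at every outcome. The list starts with the \emph{main entry} $y\mapsto(|y|+1,0)$, unless $s$ closes $I_{i+1}$. Each other entry has its own address. We require the following.
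\begin{itemize}
\item[(P1)] The set at the root is normal with stem $\Theta(h)$. At level $i>0$, the set $A_\lambda$ is normal over the parent's set $A_{\lambda\uh(i-1)}$, and is supported by entries of the list on that set. Its stem is the function assigned so far to $\theta I_i$, of length $|\Theta(h)|$.
\item[(P2)] For every $(y,\bar\varphi)\in A_\lambda$ at level $i>0$, the filling $\bar\varphi$ obeys (R0) and (R1) for the label $\lambda_i$. Here the main entry of the parent's list gives the site in (R0), and an entry $t$ with address $a$ gives the site $t(y)$ receiving $a$.
\item[(P3)] Each set at level $d$ is monochromatic for the coloring
\[
 P\mapsto\bigl(g(P,\theta(|h|)),\ g(P^+,\theta(|h|))\bigr).
\]
Here $P^+$ is $P$ with its last time made the pivot of the innermost block, if $s=\bullet$ and there is an idle innermost block. Otherwise $P^+=P$.
\end{itemize}

While working on a plan we keep two conventions. When a set shrinks, the sets above it are restricted accordingly. When the stem at a node grows, the new stem is imposed on all sets at that node. Both preserve normality, by Lemma \ref{lem:normal}(1).

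We can \emph{refine} a set of the plan into any given large subset. To do so, apply Lemma \ref{lem:normal}(3) at its node, then to the resulting large set at the parent, and so on down to the root. This changes stems and supporting terms only at the node and its ancestors.

Let $h$ have length $u$. The step for $h$ has three stages; for $u=0$ the first is omitted. Until the step is finished, records take account only of the sites introduced so far.

\subsubsection*{Stage 1: the segment up to $\theta(u)$}

Let $h^-=h\uh(u-1)$. In this stage, levels refer to the blocks open in $h^-$, and we treat all records for $h^-$ together.

If the last symbol of $h$ is not $s$, append just that symbol to $\Theta(h^-)$. Introduce copies of its sites. Give these sites the values demanded by (R0) and (R2), and $*$ otherwise. The budget is respected since $\theta(u)\geq u$.

Suppose that the last symbol is $s$. Work in the plan for $h^-$, from the leaves to the root. By Lemma \ref{lem:ideal}(2), we may discard small sets so that every remaining outcome $y$ in a set $A_\lambda$ at a non-leaf node satisfies two conditions.
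\begin{enumerate}
\item[(i)] If the list on $A_\lambda$ has $e$ entries, their values at $y$ have times greater than $|\Theta(h^-)|+u+e$.
\item[(ii)] For each child and each of its options $v$, every filling extending the pattern of the child's set $A_{\lambda v}$ at $y$ agrees on any given $u$ sites with a remaining member of $A_{\lambda v}$ over $y$.
\end{enumerate}

Choose a remaining $0$-outcome $y_0$. Extend the image by $y_0$ followed by $s$, and let $\theta(u)=|y_0|+1$. Introduce copies of all the new sites.

Now consider a record, including its values at $(u,0)$ and at these copies. Let $\lambda_i$ be the label of $u$ at level $i$. We choose outcomes $y_1,y_2,\dots$ along the branch of the record. Given $y_{i-1}$, each entry $t$ with an address in the list on $A_{\lambda\uh(i-1)}$ confers that address on $t(y_{i-1})$, for the block at level $i$. Rule (R2) demands values at no more than $u$ sites. These sites are unlisted, lie beyond the stem, and have times at least $u$. By (i), these demands together with the pattern extend to a filling. By (ii), some remaining $y_i\in A_{\lambda\uh i}$ over $y_{i-1}$ meets the demands. Take the first one in a fixed enumeration.

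The chosen fillings extend the assignments of the image. Rules (R0) and (R1) hold by (P2). The choice at level $i$ uses nothing from higher levels, and the addresses received at level $i$ use nothing from levels $i$ and higher.

For either symbol, if $u$ is a pivot, make $\theta(u)$ the corresponding pivot. Condition (C) is preserved. In particular, if $u$ closes a block, the image assignment which now enters the history depends only on $h$.

\subsubsection*{Stage 2: updating the plan}

If $s$ cannot be appended to $h$, the step is over. Otherwise we set up a plan with (P1) and (P2) for the image constructed so far.

A \emph{fresh} node has the current image as its stem. Its sets consist of all outcomes over the parent's sets which extend this stem and satisfy (P2). Its own lists have no entries with addresses. These sets are normal, because (P2) only prescribes values at listed terms. A fresh root carries all $0$-outcomes extending its stem.

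If $u=0$ or $u$ opens a block, make all nodes fresh.

Otherwise, let $k<u$ be greatest such that $h\uh k$ has the same open blocks as $h$. Give each record for $h$ the sets and lists which its restriction has in the plan for $h\uh k$. Extend all stems to the current image, as (C) and Lemma \ref{lem:normal}(1) permit. There is one exception: a node at level $1$ for which $u$ is the pivot is made fresh, and so are its descendants. The list at the root is kept in all cases.

\subsubsection*{Stage 3: deciding the colors}

We now arrange (P3). Refining would achieve this, but it fixes values at further sites and terms, and a record may demand other values there. We therefore prepare finitely many alternative refinements.

Call the copies and addresses introduced in this stage \emph{new}. The new copies are those of sites later than $\theta(u)$. A \emph{request} at a node of level $i>0$ is a possible restriction of the function of $I_i$ to the new copies and to the new addresses in the parent's lists. It has at most $u$ entries, with values in a fixed finite set. It is empty unless $u$ is inside $I_i$ and after its pivot.

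To \emph{carry out} a request on the copies belonging to an interval of times just beyond the stem, extend the stem over that interval by the values demanded by (R2), and by $*$ elsewhere. To carry it out on an address, impose on each set over the corresponding list the value, if any, which (R1) demands for its option. By Lemma \ref{lem:normal}, this preserves normality, provided that the entry with this address is not already among the supporting entries.

We describe a procedure for a node $\nu$ of positive level, a finite set $T$ of new sites, and a number $q$. On entry, the request is known on $T$ and has been carried out there, and it has at most $q$ other entries. Moreover, the copies in $T$ are exactly the new copies of the sites covered by the stem of $\nu$, and every new address of a supporting entry is in $T$.
\begin{enumerate}
\item Put aside a spare duplicate of the subtree at $\nu$. It is restricted whenever the sets below it shrink, and is otherwise left alone.
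\item If $\nu$ is a leaf, refine each of its sets into a color class of the coloring in (P3). A large class exists by Lemma \ref{lem:ideal}. If $\nu$ is not a leaf, apply the procedure in turn to each of its present children, with $T=\emptyset$ and $q=u$.
\item Add the terms now supporting the sets of $\nu$ to the parent's lists, with new addresses. Restrict each added term to the outcomes at which its value is not already listed. Let $T'\supseteq T$ consist of the new copies of all sites covered by the present stem of $\nu$, and all new addresses now in the parent's lists. Declare that $\nu$ \emph{serves} the requests which have the known restriction to $T$ and no entry in $T'-T$.
\item For each nonempty request on $T'-T$ with at most $q$ entries, attach a duplicate of the spare subtree to the parent of $\nu$. Carry out that request on $T'-T$ at the bottom node of the duplicate. Apply the procedure to this node with $T'$ and $q-1$.
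\end{enumerate}

The procedure terminates, by induction on the height of the subtree and then on $q$. In (4), the duplicate still has the stem and supporting entries which $\nu$ had on entry. So the request can be carried out, and the entry conditions hold for the recursive call.

After (3), the stem and supporting entries of $\nu$ are not changed by any later refinement, since such refinements take place outside its subtree. By induction on $q$, every request with the known restriction to $T$ and at most $q$ other entries is served by exactly one of the resulting versions of $\nu$. This includes requests with entries at sites introduced later.

Apply step (2) to the root. Afterwards extend the stem of the root until it is at least as long as every other stem. This history is $\Theta(h)$, and it completes the segment of $u$. Introduce the remaining copies.

Given a full record for $h$, go up the tree, choosing at each level the version which serves its request. Carry out the rest of the request there, extending the stem to length $|\Theta(h)|$. This is possible because the rest concerns only sites beyond the stem and entries outside the support. Duplicate nodes so that there is one for each record. The stems now define the assignments of $\Theta(Q)$.

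The choice at level $i$ depends only on the $i$-record, so (C) holds. Every entry of every request has been carried out, so (R2) and (P2) hold. The sets are normal and the sets at the leaves are monochromatic, so (P1) and (P3) hold. This ends the construction.

\subsection{The verification}

Conditions (M1--3) follow from the construction, (C) and (R0). The position $\Theta(\emptyset)$ is balanced.

For (M4), fix a run $\alpha$ with block $I$. Let $x$ be a site in the segment of a time $u$ inside $I$, and put
\[
 \rho(x)=
 \begin{cases}
 \bigl((u,0)\bigr), & \text{if } x=(\theta(u),0);\\
 \bigl((u,0),a\bigr), & \text{if $x$ receives the address $a$ for $I$};\\
 (\hat x), & \text{otherwise}.
 \end{cases}
\]
All blocks opened inside $I$ are closed in $\alpha$. Hence $\rho$ is determined by $\alpha$, and is the same for all attempts.

Given $(b_i)$, choose $J$ so that each component is either constant, or lies in the segments of times inside $I$ tending to infinity and always falls under the same case above. Let $b'_i$ concatenate the tuples $\rho(x)$ for the nonconstant components $x$ of $b_i$.

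Fix $i\in J$, and let $w$ exceed all times occurring in $b_i$ and $b'_i$. Take $j\in J$ so large that the nonconstant components of $b_j$ lie in the segments of times after $w$. Suppose that an attempt $Q$ with pivot $w$ sends $b'_j$ to $b'_i$. Then $\Theta(Q)$ sends each nonconstant component of $b_j$ to that of $b_i$, by (R0), (R1) or (R2) according to the case. The constant components precede $\theta(w)$ and are sent to themselves. So $\Theta$ is a proper morphism.

Finally, let $Q$ have length $u$ and last symbol $s$, and let $u$ follow $j$. Consider the times from $j$ to $u-1$ after which the open blocks are those of $Q\uh j$. At each of these times after $j$, the branch of the plan belonging to $Q$ is inherited from the preceding such time, since no pivot of these blocks intervenes. So along this branch the options stay the same and the sets only shrink.

Let $\lambda$ be the sequence of options used in Stage 1 at time $u$. It is given by the signature of $u$. The final outcome $P$ chosen in that stage lies in the set $A_\lambda$ at the leaf $Q\uh j$ of the plan at time $j$. By (P3), both $g(P,\theta(j))$ and $g(P^+,\theta(j))$ are determined by $Q\uh j$ and $\lambda$. The position $\Theta(Q)\uh\theta(u)$ is $P^+$ if $u$ is a pivot, and $P$ otherwise. This proves Lemma \ref{lem:elim}, and with it Theorem \ref{thm:partition}.

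\section{The Free Set Theorem}\label{s:FS}

\begin{theorem}\label{thm:model}
There is a model $\mathcal M$ of $\RCA+\ART$, whose first-order part is a model of true arithmetic, containing a binary function $f$ such that in $\mathcal M$
\begin{itemize}
\item[($*$)] every infinite set has elements $z<x$ with $\lim_y f(x,y)=z$.
\end{itemize}
\end{theorem}

We first deduce the main theorem.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Work in $\mathcal M$. By ($*$), every infinite set contains $z<x<y$ with $f(x,y)=z$. So $\FS^2$ fails.

Fix a pairing function which increases in both arguments. For $a<x<x'<y$, color $\{a,x,x',y\}$ by the code of $\{z,x,x',y\}$ if $f(\langle x,x'\rangle,y)=\langle z,a\rangle$ with $z<a$, and by its own code otherwise. Each color is used at most twice. Let $H=\{h_0<h_1<\cdots\}$ be infinite, and apply ($*$) to the set of all $\langle h_{2i},h_{2i+1}\rangle$. We get $z<a<x<x'<y$ in $H$ such that $\{z,x,x',y\}$ and $\{a,x,x',y\}$ have the same color. So $\RRT^4_2$ fails.

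Finally, $\ART$ implies $\TS$, as in \cite{Wang}. Given a coloring $g$ of $r$-sets and the bound $\ell$ for $r$, apply $\ART^r_{<\infty,\ell}$ to $\min\{g,\ell\}$. On the resulting set, $g$ omits one of $0,\dots,\ell$.
\end{proof}

\subsection{The construction of $\mathcal M$}

Let $\mathcal N=(N,\mathcal S)$ be a countable structure elementarily equivalent to the standard model of second-order arithmetic, with $N$ nonstandard. Arenas, runs and morphisms are countable objects. So Lemma \ref{lem:edge}, Theorem \ref{thm:partition} and the facts about shifts and composition are statements of second-order arithmetic, and they hold in $\mathcal N$. From now on all these notions are taken in the sense of $\mathcal N$.

Fix a nonstandard $D\in N$. By an external recursion of length $\omega$, we choose arenas $\bA_t$ and morphisms $\Theta_t:\bA_{t+1}\to\bA_t$ in $\mathcal N$. Here $\bA_0=(D,1)$, and the depth of $\bA_t$ is between $D-t$ and $D$. In particular it is positive. For $m\leq t$, let $\Theta_{m,t}:\bA_t\to\bA_m$ be the composite. For fixed $m$, the histories of $\Theta_{m,t}(\emptyset)$ increase with $t$. Let $\gamma_m$ be their union.

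A \emph{name of level $m$} is a set $W\in\mathcal S$ of pairs $(h,x)$, where $h$ is a history of $\bA_m$. If $t\geq m$ and $h$ is a history of $\bA_t$, let
\[
 W[h]=\{x:(h',x)\in W\text{ for some initial segment $h'$ of }\Theta_{m,t}(h)\}.
\]
Let $W^*$ be the set of $x$ such that $(h',x)\in W$ for some initial segment $h'$ of $\gamma_m$.

There are countably many tasks of the following three kinds. We perform each at some stage $t$ not less than the level of its name.

\medskip
\emph{Induction task for $W$ and $a\in N$.} In $\mathcal N$, choose a history $h$ of $\bA_t$ for which $W[h]\cap[0,a)$ has the greatest possible size. By extending it, we may assume that $h$ is balanced and longer than $a$. Let $\Theta_t$ be the shift by $h$. The depth is unchanged.

\medskip
\emph{Coloring task for $W$ and positive $r,c\in N$.} Define a local coloring of $(r+1)$-sets on $\bA_t$ as follows. If $P$ has history $h$, let $\chi(P,\tau\cup\{|P|\})$ be the least $e<c$ with $\langle\tau,e\rangle\in W[h]$, or $0$ if there is none. Take $\Theta_t$ from Theorem \ref{thm:partition}. The depth is unchanged.

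\medskip
\emph{Diagonalization task for $W$.} Let $\mathcal H$ be the set of histories of $\bA_t$ whose word is a left bracket followed by a balanced word.

\emph{Case 1:} There are $h\in\mathcal H$ and $a\in N$ such that $W[h']\subseteq[0,a]$ for every $h'\in\mathcal H$ extending $h$.

Let $\Theta_t$ be the shift by $h$. The depth drops by one.

\emph{Case 2:} Otherwise.

Working in $\mathcal N$, build an increasing sequence in $\mathcal H$ by alternately appending a $\bullet$ and extending so that a larger number enters $W[h]$. Its union is a run $\alpha\in\mathcal S$ whose block $I$ opens at time $1$, and $B=\bigcup_kW[\alpha\uh k]$ is unbounded. Apply Lemma \ref{lem:edge} to $\Theta_{0,t}$, $\alpha$ and $B-\{0\}$. We obtain $z<x$ and a balanced history $h$ such that $z,x\in W[h]$, and the function assigned to the image of $I$ in $\Theta_{0,t}(h)$ maps $(x,0)$ to $(z,0)$. Let $\Theta_t$ be the shift by $h$. The depth is unchanged.

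\medskip
By the induction tasks, each $\gamma_m$ has initial segments of all lengths in $N$. Identify it with the graph of $k\mapsto\gamma_m\uh k$. Since $\gamma_m=\Theta_m(\gamma_{m+1})$, it is $\Delta^0_1$ in $\gamma_{m+1}$ and a member of $\mathcal S$.

Let $\mathcal M$ have first-order part $N$. Its sets are those which are $\Delta^0_1$-definable from some $\gamma_m$ and some member of $\mathcal S$, with number parameters.

\subsection{The verification}

Each $\gamma_m\uh k$ is an element of $N$, and a bounded formula consults only a bounded part of its set parameters. Hence every set which is $\Sigma^0_1$ over $\mathcal M$ has the form $W^*$. Indeed, let $(h,x)\in W$ if the formula has a witness for $x$ which can be verified from $h$.

\begin{lemma}
$\mathcal M\models\RCA$.
\end{lemma}

\begin{proof}
Let $h$ be chosen by the induction task for $W$ and $a$, at stage $t$. Then $\gamma_t$ extends $h$, so $W^*\cap[0,a)=W[h]\cap[0,a)$ by maximality. This set is coded in $N$. So every nonempty $\Sigma^0_1$ or $\Pi^0_1$ set has a least element, and $\Sigma^0_1$ induction holds. Closing a structure with $\Sigma^0_1$ induction under $\Delta^0_1$ definability gives a model of $\RCA$ \cite[\S IX.1]{Simpson}.
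\end{proof}

\begin{lemma}
$\mathcal M\models\ART$.
\end{lemma}

\begin{proof}
Given $r$, let $\ell\in N$ be the bound of Theorem \ref{thm:partition} for $r+1$ and $D$. Let $g\in\mathcal M$ be a $c$-coloring of $r$-sets, with graph $W^*$. Suppose that the coloring task for $W$, $r$ and $c$ is performed at stage $t$. Let $H$ be the set of times $\theta_t(k)$, for $k>0$, computed along $\gamma_{t+1}$. This is well defined by (M2). It is the range of an increasing function in $\mathcal M$, and so is an infinite set in $\mathcal M$.

Let $\tau\in[H]^r$. Choose $k$ so large that $\theta_t(k)>\max\tau$ and $\langle\tau,g(\tau)\rangle\in W[\gamma_t\uh\theta_t(k)]$. Let $Q$ be a position with history $\gamma_{t+1}\uh k$. Since $W^*$ is the graph of $g$,
\[
 g(\tau)=\chi\bigl(\Theta_t(Q)\uh\theta_t(k),\ \tau\cup\{\theta_t(k)\}\bigr).
\]
Thus $g([H]^r)$ is contained in the range of $\chi^{\Theta_t}$, a set coded in $N$ with at most $\ell$ elements.
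\end{proof}

It remains to define $f$. Among the closed blocks of $\gamma_0\uh y$ whose functions are defined at $(x,0)$, take the one which closed last. If it maps $(x,0)$ to $(z,0)$, let $f(x,y)=z$. If there is no such block, let $f(x,y)=x$. Clearly $f\in\mathcal M$.

\begin{lemma}
The function $f$ satisfies $(*)$.
\end{lemma}

\begin{proof}
Let $W^*$ be an infinite set of $\mathcal M$, and consider the diagonalization task for $W$, at stage $t$. In Case 1, the first block of $\gamma_t$ never closes. So every initial segment of $\gamma_t$ extends to a member of $\mathcal H$ extending $h$, and $W^*\subseteq[0,a]$. This is impossible.

So Case 2 applies, and gives $z<x$ in $W^*$. The image of $I$ is a closed block of $\gamma_0$ whose function maps $(x,0)$ to $(z,0)$. Any block which contains $x$ and closes later must enclose this image. By (M1), the enclosing blocks are those open in $\Theta_{0,t}(\emptyset)$, and they never close. Hence $f(x,y)=z$ for all sufficiently large $y$.
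\end{proof}

This completes the proof of Theorem \ref{thm:model}.

\section{Remarks and Questions}\label{s:Q}

In $\mathcal M$, each function $y\mapsto f(x,y)$ changes at most $D$ times. So $\TS$ does not even imply the Free Set Theorem for stable colorings of pairs with a uniform bound on the number of changes.

This also shows that $\Sigma^0_2$ induction fails in $\mathcal M$. With it, we could take the largest $e\leq D$ such that infinitely many $x$ have at least $e$ changes, and compute $\lim_yf(x,y)$ on an infinite set. As $\RCA$ proves $\FS^1$ \cite{CGHJ}, this would contradict ($*$). A separation by an $\omega$-model therefore needs an instance with no such bound, and we have not obtained one.

\begin{question}
Is there an $\omega$-model of $\TS$ in which $\FS$ fails?
\end{question}

The bound $\ell$ of Theorem \ref{thm:partition} grows with $D$, so the witnesses to $\ART$ which we provide are nonstandard. For $r\geq2$ this cannot be avoided in $\mathcal M$. Miyata and Yokoyama \cite{MY} proved that $\ART^r_{<\infty,\ell}$ implies $\Sigma^0_{r+1}$ bounding when $r$ and $\ell$ are standard.

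\begin{question}
Given $r\geq3$, is there a standard $\ell$ such that $\RCA+\ART^r_{<\infty,\ell}\nvdash\FS^2$?
\end{question}

Finally, $\TS$ implies $\RRT^2_2$ by \cite{Patey:rainbow}, and does not imply $\RRT^4_2$ by Theorem \ref{thm:main}. One exponent is left.

\begin{question}
Does $\RCA+\TS$ prove $\RRT^3_2$?
\end{question}

\end{document}
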